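# Proof of a discrete scale invariant fixed point for dimers on the Ammann–Beenker tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo studies indicate that close-packed dimers on the Ammann–Beenker graph flow to a renormalization group fixed point with discrete scale invariance. We prove that such a fixed point exists. We construct an exact decimation of the Kasteleyn matrix that keeps all of the infinitely many couplings it generates. Its iterates converge exponentially to an attracting fixed point, which is not a nearest-neighbour model. The limit is the same for uniform weights and for all nearby weights that depend on the edge type. Consequently, on inflated finite samples, the joint law of coarse-grained dimer numbers converges to a universal, exactly self-similar law. The proof uses no truncation or simulation.

## I. Introduction

The renormalization group (RG) explains scale invariance by the approach of effective Hamiltonians to a fixed point. On a lattice this is difficult to establish, because each blocking step generates new couplings. Outside hierarchical and perturbative settings, one usually discards most of them and tests the approximation numerically.

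Dimers on the Ammann–Beenker (AB) tiling are a striking example. Lloyd *et al.* [1] decomposed the graph into stars and ladders, and found regions of every size from which exactly one dimer leaves. Biswas and Parameswaran [2] built an RG on this structure, with scale factor $\delta^2$, where $\delta=1+\sqrt2$. They found numerically that it approaches a fixed point with discrete scale invariance (DSI). Gökmen *et al.* [3] obtained supporting evidence by machine learning, and identified clock variables as the block degrees of freedom. The evidence for convergence consists of a few sampled RG steps, and the effective Hamiltonian of Ref. [2] assumes that dimer weights factorize.

Here we prove convergence for an exact RG with the same scale factor. Theorem 1 establishes the fixed point, its stability and its universality. Theorem 2 gives the scaling limit of the block variables. Our blocking rule differs from the overlay rule of Ref. [2]: it is deterministic, and successive steps compose exactly.

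The proof has two ingredients. First, decimation closes on four families of functionals on one-dimensional chains. Second, the resulting map is holomorphic and sends an explicit complex ball strictly inside itself, so the Earle–Hamilton theorem [4] applies. Deducing contraction from complex bounds is a familiar idea in dynamical renormalization [5]. Separating local couplings from a small remainder is standard in rigorous RG [6]. The elimination uses zero modes localized near eightfold vertices, relatives of the confined states of Refs. [7,8].

Section II describes the geometry, and Sec. III constructs the RG. Section IV establishes the fixed point, and Sec. V applies it to the dimer distribution. The estimates are proved in the appendices.

## II. Dimers on the AB graph

### A. Stars, ladders and contacts

Let $e_k=e^{i\pi k/4}$, and extend $e_k^*=(-1)^ke_k$ additively to $\mathbb Z[e_1]$. The vertices of the AB graph $\mathcal G$ are the points $x$ with $\mathrm{Re}(x^*\bar e_k)<\delta/2$ for all $k$. Edges join vertices that differ by some $e_k$ [9].

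We write $t,a,b$ for the vertex types $3,4,5_B$. We call $a,b$ *letters*, $6,7,8$ *hubs*, and $5_A,6,7,8$ *major* vertices. By symmetry take $x^*=p_1+ip_2$ with $0\le p_2\le p_1\tan(\pi/8)$.

| Type | Region | Neighbours $x+e_k$, listed by $k$ |
|---|---|---|
| $t$ | $p_1-p_2>1/\sqrt2$ | 1, 7: letter; 4: hub |
| $a$ | $p_1-p_2<1/\sqrt2<p_1+p_2$ | 6, 7: $t$; 1, 4: $b$ or major |
| $b$ | $p_1+p_2<1/\sqrt2,\ p_1>1/2$ | 2, 6: $t$; 4: $5_A$; 1, 7: $a$ |
| $5_A$ | ($t$ region)$/\delta$ | 4: $b$; 1, 2, 6, 7: $a$ |
| 6 | ($a$ region)$/\delta$ | 2, 3: $t$; 1, 4, 6, 7: $a$ |
| 7 | ($b$ region)$/\delta$ | 2 to 6: $t$; 1, 7: $a$ |
| 8 | the rest | all: $t$ |

Each entry is checked by adding $e_k^*$ to $x^*$. For this, note that $t,a,b$ are the points where exactly three, two and one of the numbers $\mathrm{Re}(x^*\bar e_k)$ exceed $1/2$.

The table shows that each square has one corner $t$, lying between two letters. Call the opposite corner $z(t)$. The two $t$ neighbours of an $a$ span a rhombus and so share a hub. We obtain the following description.

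- The non-major vertices form disjoint *strands*, along which $t$'s and letters alternate.
- A strand either is the cycle with word $a^8$ around an 8-vertex, or is a succession of *fans*. A short fan $bab$ has a 6-vertex as hub, and a long fan $baaaab$ has a 7-vertex. Consecutive fans share a $b$. Each $t$ is joined to its hub by a *spoke*.
- Each $5_A$ is joined to three consecutive letters $aba$.
- All other edges occur in pairs, called *contacts*. For each $t$ between two $a$'s, a contact joins these $a$'s to $z(t)$.

A *star* is a cycle $a^8$ with its centre. A *ladder* is any other strand with its hubs and $5_A$'s. Each is given the bipartite colour of its letters.

The *chain* of a ladder has one site for each $b$ (with its $5_A$) and one short or long bond for each fan. Sites touching a long bond are *end* sites. The others are *inner* sites.

### B. Inflation

Since $(\delta x)^*=-x^*/\delta$, the major vertices form the coarse graph $\delta\mathcal G$.

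**Lemma 1.** Each strand of $\delta\mathcal G$ is the sequence of $5_A$'s and hubs of one ladder of $\mathcal G$. Its $t$'s become sites, its $a$'s short bonds, and its $b$'s long bonds. The contacts of $\mathcal G$ are as follows.

1. Each coarse spoke gives one contact, between the star or fan of its hub and the $5_A$ at its other end.
2. Each coarse $t$ gives three consecutive contacts. They join the star or fan of $z(t)$ to the $b$ of the site $t$ and to the two adjacent hubs.

*Proof.* Inflation turns $t,a,b$ into $5_A,6,7$ and shifts the directions in the table by 4. Put a coarse $t$ at the origin, with letters at $\delta e_{\pm1}$. Its $b$ is at $e_0$. The adjacent hubs are at $e_0+e_{\pm1}+e_{\pm2}=\delta e_{\pm1}$, which proves the first claim.

A contact whose $t$ is at $h+e_k$, with $h$ its hub, has $z(t)=h+\delta e_k$. All $k$ occur at an 8-vertex, and the three middle directions occur at a 7-vertex. By the table, these directions are the coarse spokes at $h$, together with the sides and diagonals of the coarse squares in which $h$ is opposite to $t$. Such a diagonal has length $\delta+1$, so its contact ends at the stated $b$. ∎

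Apply the lemma twice. Every vertex of $\delta^2\mathcal G$ becomes a star. A major vertex also acquires a *ring*, which is a ladder with eight short bonds.

Each strand of $\delta^2\mathcal G$ becomes a ladder whose chain is the *expansion* of its word. In the expansion, $a$ becomes a block of two sites and $b$ a block of five. Bonds within a block are short, and each $t$ becomes a long bond between blocks. The $5_A$'s of a block or ring are in contact with the corresponding star.

The remaining contacts join pieces of opposite colour, three for each site:

- An end site faces the star of the coarse $t$ on its long bond.
- For each coarse spoke, one site of the hub's ring faces the star of $t$.
- For each coarse square, three consecutive inner sites in the ring or block of $z(t)$ face the star of one letter, the long fan of $t$, and the star of the other letter.

In particular, each coarse contact is made of nine fine contacts.

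For a finite vertex set $\Omega$, let $\Omega^+$ consist of the stars and rings of its vertices, and the ladders of all strands meeting it.

## III. The exact RG transformation

### A. Effective Kasteleyn matrices

Give the edges signs whose product around each tile is $-1$. The product around a cycle of length $2k$ enclosing $I$ vertices is then $(-1)^{k+1+I}$. On a sample without holes, the signed white-by-black adjacency matrix $K$ gives the dimer partition function as $|\det K|$ [10].

Let $f_k$ be variables on the letters of a strand, and let $t$ lie between letters $k$ and $k+1$. After changing signs at vertices, the bilinear form of $K$ consists of these terms:

- The variable at $t$ multiplies $T_tf-h$, where $h$ is the hub variable.
- The variable at a $5_A$ multiplies $\pm S_kf$, where $k$ labels its $b$.
- A contact with $z(t)$ major contributes $\pm U_tf$ times the variable at $z(t)$.
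- A contact with $z(t)$ of type $b$ contributes $\pm V_t(f,f')$. Here $f'$ lives on the strand of that $b$, which has index 0.

For uniform weights,

$$T_tf=f_k-f_{k+1},\quad S_kf=f_{k-1}+f_k+f_{k+1},\quad U_tf=f_k+f_{k+1},\quad V_t=(f_k+f_{k+1})f'_0 .$$

Closed strands are read on their periodic or antiperiodic extensions.

Our effective matrices keep this structure but change the four functionals. They are specified by *couplings* $X=(J,A,W,Q)$, acting on bounded site values $y$ on chains with no two adjacent long bonds:

- a linear functional $J_j$ at every site;
- a linear functional $A_e$ at every long bond;
- a linear functional $W_j$ at every inner site;
- a bilinear form $Q_{e,j}(y,y')$ for a long bond of one chain and an inner site of another.

These depend only on the chains as seen from the base points. They are invariant under reflection, except that $Q$ changes sign when both chains are reflected.

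Given $f$ on a word, solve on its expansion

$$(Jy)_j=(-1)^kf_k\qquad(j\text{ in block }k).\tag{1}$$

Let $e$ be the long bond of $t$, and let $\mathbf 1$ be the constant function on the all-short chain. Define

$$\begin{aligned}
T_tf&=(-1)^kA_ey, & \Gamma_tf&=(-1)^kQ_e(y,\mathbf 1)/W(\mathbf 1),\\
U_tf&=f_k+f_{k+1}+\Gamma_tf, & S_kf&=f_{k-1}+f_k+f_{k+1}+\Gamma_{t_-}f+\Gamma_{t_+}f,
\end{aligned}$$
$$V_t(f,f')=f_kW_2y'+f_{k+1}W_4y'+(-1)^kQ_{e,3}(y,y').\tag{2}$$

Here $t_\pm$ flank letter $k$. The primed $b$-block has sites $1,\dots,5$, with site 2 facing letter $k$. We call the resulting matrix $K[X]$.

Dividing $(J,Q)$ by one constant and $(A,W,Q)$ by another multiplies $T$ and $V$ by a common factor and leaves $U,S$ unchanged. This is only a rescaling of vertex variables.

### B. Decimation

Consider a matrix with the above structure. Suppose that the solutions of $T_tf=h$ on a star are the constants with $h=0$, and that one of them, $\varphi$, satisfies $U_t\varphi=1$.

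Suppose also that the solutions on each ladder are parametrized linearly and bijectively by numbers $v_j=(-1)^jy_j$ on its sites, compatibly with translations and reflections. In the uniform model, $v_j$ is the value of $f$ at the $j$th $b$.

Put $H_{j+1/2}=(-1)^jh_{j+1/2}$. Put $B_j=(-1)^jV(\varphi,f)$, evaluated at the $j$th $b$. Define

$$\begin{aligned}
J_jy&=(-1)^jSf\quad\text{at the $j$th }b,\\
W_jy&=H_{j-1/2}+B_j+H_{j+1/2},\\
A_{j+1/2}\,y&=H_{j-1/2}+B_j+H_{j+1/2}+B_{j+1}+H_{j+3/2},\\
Q_{1/2,0}(y,y')&=(U_{t_2}f)H'_{-1/2}+V_{t_3}(f,f')+(U_{t_4}f)H'_{1/2},
\end{aligned}\tag{3}$$

where $t_1,\dots,t_5$ are the $t$'s of the long fan.

**Proposition 1.** If $J$ is invertible and $W(\mathbf 1)\neq0$, then for every $\Omega$ with equally many black and white vertices,

$$\det K_{\Omega^+}=c_\Omega\det K[X]_\Omega .\tag{4}$$

The factor $c_\Omega$ is nonzero. Apart from fixed vertex rescalings, it is independent of the contacts between pieces of opposite colour.

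*Proof.* Every edge between pieces of opposite colour joins a black vertex of a black piece to a white vertex of a white piece. Hence

$$K_{\Omega^+}=\begin{pmatrix}K_+&0\\ M&K_-\end{pmatrix}.$$

By hypothesis $K_+$ has full row rank, and its kernel has one free amplitude for each black star. Indeed, the $t$ equations leave the variables $y$, and the $5_A$ equations then become Eq. (1). On a ring they make $y$ constant. The same statements hold for $K_-^T$.

Complete bases $\Psi_\pm$ of the two kernels to bases of the whole spaces. The matrix becomes block triangular, with two invertible blocks and the block $\Psi_-^TM\Psi_+$. Summing the contacts listed in Sec. II B gives Eq. (2) for this last block, once the major vertices are rescaled to give spokes weight one.

It remains to check signs. These depend only on the underlying signing, so we can read them from the uniform matrix.

- The row of an outer $t$ of a fan contains $y$ and $H$ with opposite signs. The rhombus through these three vertices therefore gives the plus signs in Eq. (3).
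- The obtuse rhombus at the $a$ of a short fan gives equal signs to the sources at neighbouring sites of a block.
- The obtuse rhombi at the first and last $a$ of a long fan give signs $+$ and $-$, relative to $Q$, to the sources of the two adjacent blocks. With the factor $(-1)^k$ in Eq. (1), this is Eq. (2).

For the overall signs, contract the stars. Each coarse edge is then represented by a path star–$5_A$–$b$–star, and its sign is minus the product along that path. A coarse tile is bounded by a 12-cycle. This cycle encloses only $5_A$–$b$ pairs and fan interiors with their hubs, and all of these have even size. The four coarse signs therefore multiply to $-1$, as required. ∎

For the uniform model, $f$ is linear along a fan. Thus $H_{j+1/2}=(y_j+y_{j+1})/\ell$, with $\ell=2$ for a short fan and $\ell=5$ for a long one. Also

$$B_j=y_j,\qquad J_jy=3y_j-H_{j-1/2}-H_{j+1/2}.$$

Dividing $A,W,Q$ by 3 defines the initial couplings $X_0$. Applying Eq. (3) to $K[X]$ defines the RG map $X\mapsto\mathcal RX$. Its parametrization and normalization are fixed in the appendices. After $n$ decimations the effective matrix is

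$$K_n=K[\mathcal R^{n-1}X_0].$$

As a check, consider words with at most one $b$. The edges $(3,4)$, $(3,5_B)$, $(4,6)$, $(5_A,5_B)$, $(4,5_B)$ then have entries in $K_1$ of modulus about $0.44,\ 0.54,\ 1.51,\ 2.15,\ 1.34$. The one-step weights in Table II of Ref. [2], obtained with a different rule, are $0.426,\ 0.547,\ 1.499,\ 2.157,\ 1.315$.

## IV. The fixed point

### A. The space of couplings

Write $X=\sum_{n\ge0}X^{(n)}$. The local parts are

$$\begin{aligned}
J^{(0)}y&=(P+L+g)y_j-g\,y_{\rm in}-w\,y_{\rm out}&&\text{(end site)},\\
J^{(0)}y&=(P+2g')y_j-g'(y_{j-1}+y_{j+1})&&\text{(inner site)},\\
A^{(0)}y&=\sigma[(1-\alpha)(y_0+y_1)+\alpha(y_{-1}+y_2)],\\
W^{(0)}y&=y_0+\omega(y_{-1}-2y_0+y_1),\\
Q^{(0)}&=(y_0-y_1)[\beta y'_0+q(y'_{-1}-2y'_0+y'_1)]+q'(y_0+y_1)(y'_{-1}-y'_1).
\end{aligned}$$

Here $y_{\rm out}$ lies across the long bond. These are the most general symmetric forms on the indicated sites, subject to $W^{(0)}(\mathbf 1)=1$ and $\sigma\ne0$.

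The term $X^{(n)}$ depends only on the sites and bonds within $n$ further steps on each side. Let $|X^{(n)}|$ be its largest modulus over all chains and all inputs bounded by one. For each of the four components, set

$$\|X\|=\sum_{n\ge1}10^{n-1}|X^{(n)}|.$$

Let $\mathcal D$ be the set of complex couplings whose parameters lie in the open discs below, and which satisfy

$$(\|J\|,\|A\|,\|W\|,\|Q\|)<(3.5,\,1,\,1,\,10)\times10^{-4}.$$

| | $P$ | $L$ | $w$ | $g,g'$ | $\sigma$ | $\alpha$ | $\omega$ | $\beta$ | $q$ | $q'$ |
|---|---|---|---|---|---|---|---|---|---|---|
| Centre | 1.16 | .795 | .195 | .495 | .774 | .184 | .143 | 1 | .143 | 0 |
| Radius | .17 | .06 | .031 | .025 | .06 | .044 | .025 | .03 | .04 | .15 |
| Image radius | .158 | .055 | .029 | .024 | .056 | .042 | .022 | .024 | .039 | .14 |
| $X_0$ | 1 | 4/5 | 1/5 | 1/2 | 11/15 | 5/22 | 1/6 | 1 | 1/6 | 1/15 |

With a weighted maximum norm, $\mathcal D$ is a ball in a complex Banach space. It contains $X_0$, which is purely local. Throughout $\mathcal D$, the operator $J$ is diagonally dominant and its inverse has sup norm at most $1.13$.

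**Proposition 2.** For $X\in\mathcal D$, the matrix $K[X]$ satisfies the hypotheses of Proposition 1. The map $\mathcal R$ is holomorphic on $\mathcal D$. The parameters of $\mathcal RX$ lie within the image radii of the same centres, and its four norms are at most $(3.1,\,0.5,\,0.5,\,9)\times10^{-4}$.

The proof occupies Appendices A–C.

### B. Convergence and universality

**Theorem 1.** The map $\mathcal R$ has a unique fixed point $X_*$ in $\mathcal D$. There is a $\theta<1$ such that $\mathcal R^nX=X_*+O(\theta^n)$, uniformly on $\mathcal D$. Moreover:

1. The effective matrices $K_n$ of the uniform dimer model converge exponentially to $K_*=K[X_*]$.
2. The linearized RG at $X_*$ has spectral radius less than one.
3. All weights that depend only on the types of an edge's endpoints, and are sufficiently close to uniform, flow to $K_*$.
4. $K_*$ has nonzero entries between vertices that are not neighbours.

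*Proof.* The Earle–Hamilton theorem [4] concerns a holomorphic self-map of a bounded Banach-space domain whose image lies at positive distance from the complement. It states that the map is a strict contraction for the Carathéodory–Reiffen–Finsler metric and has a unique fixed point. This metric dominates a multiple of the norm, and is bounded on any smaller concentric ball.

Proposition 2 therefore gives the convergence statement and item 1. Cauchy's estimate gives $D\mathcal R(X_*)^n=O(\theta^n)$, which proves item 2.

For edge-type weights, the first elimination again produces local, reflection-symmetric couplings. They depend continuously on the weights and so remain in $\mathcal D$. This proves item 3.

Finally, $X_*$ is real, being a limit of real couplings. Thus $(J^{(0)})^{-1}$ has nonnegative entries. In the all-$a$ word, a unit source on one block gives $y\ge1/(P+L)$ on that block. The entry of $T$ beyond the neighbouring block therefore has local part of modulus at least

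$$\frac{\sigma\alpha w}{(P+L)(P+L+g)}>.0027 .$$

The remainders change this entry by less than $2\sigma(1.13)^2\|J\|+1.13\|A\|<.001$. This proves item 4. ∎

## V. Scale invariance of the dimer distribution

Let $\Omega_0$ be a star with one $a$ removed, and let $\Omega_{n+1}=\Omega_n^+$. These samples are inflated stars with one boundary effective vertex removed. (The full star inflates to 481 and then 15473 vertices; the latter is the size of the $8_4$ region of Ref. [2].)

A contact $c$ of $\delta^{2n}\mathcal G$ consists of $2\cdot9^n$ microscopic edges. Let $N_c$ be the number of dimers on them. Blocking replaces nine of these numbers by their sum. The eight numbers around an inflated star sum to one, because that region has one excess vertex of the colour of its boundary. They form a clock variable of the kind found in Ref. [3].

**Theorem 2.** Fix $j$, and choose a perfect matching of $\Omega_{j+n}$ uniformly. As $n\to\infty$, the joint law of the $N_c$ at scale $\delta^{2n}$ converges exponentially to a law $\mu_j$ with

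$$\Big\langle\prod_cz_c^{N_c}\Big\rangle_{\mu_j}=\frac{\det K_*(z)_{\Omega_j}}{\det (K_*)_{\Omega_j}}.\tag{5}$$

Here $K_*(z)$ has the term $U_t$ or $V_t$ of contact $c$ multiplied by $z_c$. Blocking maps $\mu_{j+1}$ exactly to $\mu_j$. The limit is the same for all the weights in Theorem 1.

*Proof.* We first check that the samples have no holes. A vertex outside a star is outside its convex hull. It reaches infinity along a path on which a separating linear function increases.

Under inflation, an edge between outside vertices becomes a path through an outside ring or ladder. For $n\ge1$ this holds because each strand lies wholly inside or wholly outside $\Omega_n$. For $\Omega_0$, the outward edges of the removed $a$ are represented in the ring or ladder of their other endpoint. Every outside ladder touches an outside star. Hence no holes appear, and Kasteleyn's theorem applies.

Give the edges of each $c$ fugacity $z_c$. At every decimation the marked contacts belong to the block $M$ of Proposition 1, so the factors $c_\Omega$ cancel. The generating function is therefore exactly

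$$\det K_n(z)_{\Omega_j}\big/\det(K_n)_{\Omega_j}.$$

On a star, $K_*$ has full rank and its kernel vector is nonzero on every $a$. Thus $\det(K_*)_{\Omega_0}\neq0$. Equation (4), applied at the fixed point, gives $\det(K_*)_{\Omega_j}\ne0$ for all $j$.

Theorem 1 now gives exponential convergence of the finitely many coefficients of the generating function. Consistency under blocking passes to the limit. ∎

The limit is not frozen. On $\Omega_0$, the cofactors of the hub column are proportional to the constant left null vector of the circulant $T$. Each spoke, represented by three contacts in $\Omega_1$, is therefore occupied with probability $1/8$. Distinct spokes have covariance $-1/64$.

Now average the microscopic connected dimer correlation over the edges of two contacts at scale $R=\delta^{2n}$. Theorem 2 gives

$$\frac{\mathrm{Cov}(N_c,N_{c'})}{4\cdot81^n}=\tfrac14R^{-2\ln3/\ln\delta}\left[\mathrm{Cov}_{\mu_j}(N_c,N_{c'})+O(\theta^n)\right].$$

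This is a power law with a universal amplitude along the discrete sequence of scales. The spoke calculation shows that some amplitudes are nonzero. The average is signed, so it differs from the average of absolute values measured in Ref. [2].

## VI. Discussion

We have shown that AB dimers flow to an attracting DSI fixed point of an exact RG. All edge-type weights are irrelevant there, as Ref. [2] found numerically. The exact fixed point also contains longer-range couplings.

Several questions remain open. We have not proved convergence of the pairing distribution produced by the overlay rule of Ref. [2], which involves connectivities of two matchings. Nor have we determined the fractal dimension of double-dimer loops. Finally, our bounds are designed only to prove contraction, and they do not give the optimal rate $\theta$.

## Appendix A: The fan equations

We write $a\pm r$ for a closed complex disc. Products and quotients are bounded by

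$$(a\pm r)(b\pm s)\subset ab\pm(|a|s+|b|r+rs),\qquad \frac{a\pm r}{b\pm s}\subset\frac ab\pm\frac{r+|a/b|s}{|b|-s}.$$

Applying these rules line by line on $\mathcal D$ gives the following enclosures.

| Definition | Enclosure |
|---|---|
| $E=P+L$ | $1.955\pm.23$ |
| $C=E+w+\beta$ | $3.15\pm.291$ |
| $\lambda=1-2\alpha$ | $.632\pm.088$ |
| $\vartheta_4=g/(E+g)$ | $.202\pm.035$ |
| $\vartheta_i=1/(2+P/g'-\vartheta_{i+1})$, $i=3,2,1$ | moduli $\le.28$; $\vartheta_1=.244\pm.036$ |
| $r_0=w/(E+g(1-\vartheta_1))$; $r_i=r_{i-1}\vartheta_i$ | $r_0=.0837\pm.026$ |
| $\kappa=1/(3+P/g')$ | $.1872\pm.0189$ |
| $\tau=L/(P+g+g'(1-\kappa))$ | $.386\pm.081$ |
| $c=(\alpha r_3+(1-\alpha)r_4)/(1+\alpha\tau)$ | $0\pm.00101$ |
| $\chi=c-r_4=\alpha r_3(1-\vartheta_4(1+\tau))/(1+\alpha\tau)$ | $0\pm.00042$ |
| $r=r_0-c$ | $.0837\pm.0271$ |
| $\nu=r_0(1-\alpha(1-\vartheta_1))-c(1+\alpha\tau)$ | $.072\pm.0281$ |
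| $m=(1+\alpha\tau)/(1+\nu)$ | $1\pm.062$; $1/m=1\pm.063$ |
| $\mu=w/(E+2g)$ | $.0662\pm.0187$ |
| $\eta=\mu/(1-\mu)$ | $.071\pm.022$ |
| $\mu'=\mu(1-r)/(1-r\mu)$ | $.061\pm.02$ |
| $\psi=(1+r)m-1=\alpha[\tau(1+r_0)+r_0(1-\vartheta_1)]/(1+\nu)$ | $.083\pm.05$ |
| $\gamma=rm-\mu'=r(m-1)-c+\frac{r_0g(1+\vartheta_1)}{E+2g}+\frac{r\mu(1-\mu)}{1-r\mu}$ | $.023\pm.022$ |
| $i_0=(\nu+\eta(\nu-\lambda))/(1+\nu)$ | $.03\pm.05$ |
| $\xi=\alpha[2\eta(1+r)-(r_0(1-\vartheta_1)+c\tau)(1+2\eta)]/(1+\nu)$ | $.014\pm.023$ |
| $x_*=\mu\psi/2$ | $0\pm.0057$ |
| $\zeta=1-2\alpha/(1+\nu)$ | $.657\pm.094$ |
| $\tilde m=m-(\lambda+\zeta)x_*$ | $\tilde m/m=1\pm.009$ |
| $s=\tilde m/(5-2i_0)$ | $.202\pm.02$ |

In particular, $|1/(mC)|\le.372$.

Set $u=(-1)^ky$ on block $k$ in Eq. (1). In this appendix we keep only the local couplings.

**The $b$-blocks.** Let $u_\mp$ be the values just left and right of a $b$-block. We define the parameter $v$ of Sec. III B by

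$$f_b=(E-g\tau)\,[v+c(u_-+u_+)].\tag{A1}$$

With $\pi=(1,\,1+\tau,\,1+\tau+\kappa\tau,\,1+\tau,\,1)$, the solution on the block is

$$u_i=\pi_iv+(c\pi_i-r_{i-1})u_-+(c\pi_i-r_{5-i})u_+.\tag{A2}$$

The fan on its right sees only the combinations

$$(1-\alpha)u_5+\alpha u_4=(1+\alpha\tau)v-\nu u_+,\qquad u_5=v-ru_++\chi u_- .$$

The constant $c$ was chosen to cancel $u_-$ in the first combination. Different fans are then coupled only through $\chi$.

**The $a$-blocks.** On the $i$th $a$-block of a fan, write the left and right values as $m_i+x_i$ and $m_i-x_i$. Equation (1) and the $t$ equations become

$$\begin{aligned}
f_i&=Em_i+\tfrac w2(u_{\rm prev}+u_{\rm next}),\\
x_i&=\tfrac\mu2(u_{\rm next}-u_{\rm prev}),\\
h/\sigma&=m_{j-1}-m_j-\lambda(x_{j-1}+x_j),\qquad j=1,\dots,\ell .
\end{aligned}\tag{A3}$$

Here $u_{\rm prev},u_{\rm next}$ are the values just outside the block, and $x_0=x_\ell=0$. The symbols $m_0,m_\ell$ stand for $(1+\alpha\tau)v-\nu u$, with $u$ at the nearest $a$-site. We call the last line the *row equations*.

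Dropping $\chi$ gives independent *ideal* fans, with inputs $(v_L,v_R)$.

For a short fan, the input $(1,1)$ gives $m_1=m$ and $x_1=h=0$. The input $(1,-1)$ gives $m_1=0$ and

$$x_1=x^-=-\frac{\mu}{1-r\mu}=-.067\pm.02,\qquad h=h_s=\sigma[1+\alpha\tau-(\nu+\lambda)x^-]=.865\pm.118 .$$

For a long fan with input $(0,1)$, take the trial solution

$$m_i=s(i-i_0)+\lambda x_*1_{i=4},\qquad x_i=s\eta-x_*1_{i=4}.\tag{A4}$$

It satisfies every row equation, with $-h=h_\ell=\sigma s(1+2\lambda\eta)=.17\pm.04$. Other inputs follow by reflection and linearity.

The $x$ equations hold up to small defects. For input $(1,1)$ their moduli are

$$\tfrac12|\mu x_*(\lambda+\zeta-r(1-\zeta))|\le3.7\times10^{-4}$$

on the outer blocks, and $|\mu\alpha x_*|\le1.2\times10^{-4}$ on the inner ones. For input $(0,1)$, the first defect has modulus $|\mu s\xi|/2$, since $\xi=i_0+\eta-r(1+\eta-i_0)$. The four defects are then at most $(3.5,\,0,\,1.2,\,7.2)\times10^{-4}$.

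For $|v|\le1$, all trial values on $a$-sites have modulus at most $1.14$.

## Appendix B: Error bounds

### 1. Stability of a fan

Take zero input, and add errors $\rho_j$ to the row equations and $\rho'_i$ to the $x$ equations. Put $G_{ij}=1_{j\le i}-i/\ell$. Summing the rows gives

$$m_i=\sum_jG_{ij}R_j,\qquad \frac h\sigma=\frac1\ell\sum_jR_j,\qquad R_j=\rho_j-\lambda(x_{j-1}+x_j),\tag{B1}$$

with an additional term $\mp\nu u$ in the first and last $R_j$.

Set $G'_{ik}=1_{i=k}+.72\,|G_{ik}+G_{i,k+1}|$. For a long fan, the rows of these matrices satisfy the following bounds.

| | Largest entry | Sum of the two end entries | Sum of all entries |
|---|---|---|---|
| Moduli of $G$ | .8 | 1 | 2.4 |
| $G'$ | 1.44 | 1.72 | 3.16 |

The terms containing $\nu$ and $\mu$ contribute at most $(.101+3.16\times.085)\max|u|$. Absorbing them gives, on the $a$-sites,

$$\max|u|\le1.6\max_i\Big(\sum_j|G_{ij}\rho_j|+\sum_kG'_{ik}|\rho'_k|\Big).\tag{B2}$$

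For a short fan, $G'=1$ and the prefactor is $1.13$.

The Green function of a $b$-block satisfies

$$|\mathsf G_{ij}|\le.62\,(.28)^{|i-j|}.\tag{B3}$$

Indeed, its successive ratios are the $\vartheta_i$, and its diagonal is at most $1/(1.93-2\times.52\times.28)$.

### 2. The full equations

A *window* is a run of fans, including its outer $b$-blocks. We set $u=0$ outside it, and drop each $X^{(n)}$ with $n\ge1$ that reads an outside site. The whole chain also counts as a window.

Let $|v|\le1$. Suppose that $|u|\le1.15$ on $a$-sites and $|u|\le1.6$ on $b$-sites. Treat $\chi$ and the remainders as errors in the ideal equations. In units of $10^{-4}$, these errors are at most:

- $5.6$ in each site equation;
- by (B3), a shift of $4.9$ at the ends of a $b$-block and of $6$ elsewhere in it;
- $2.3$ in every row equation, from $A$, and a further $5.5$ in the end rows;
- $2.2$ in every $x$ equation, and a further $.42$ for each adjacent $b$-block.

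By (B2) they move the $a$-values by at most $.0013$ in a short fan and $.003$ in a long fan. Adding the defects of (A4) bounds the distance $\Delta$ from the trial solution:

$$\Delta\le\begin{cases}.0013&\text{short fan},\\ .0053&\text{long fan, input }(1,1),\\ .0058&\text{long fan, one input zero},\\ .0086&\text{long fan, any input.}\end{cases}\tag{B4}$$

Together with (A2), this reproduces the assumed bounds $1.15$ and $1.6$. The error operator has norm below $.01$. Hence the full equations have a unique bounded solution, given by a Neumann series and holomorphic in $X$. This justifies the parametrization by $v$.

By (B1), the error in $h$ is at most $.001$ in a short fan and $.003$ in a long fan.

On a star, $T$ is circulant and annihilates constants by reflection symmetry. Summing its rows gives $h=0$. On any other Fourier mode, (A3) gives $|x_i|\le.1|m_i|$, and so

$$|Tf/\sigma|\ge\big(2\sin\tfrac\pi8-.15\big)|m_i|>0 .$$

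The kernel therefore consists of the constants. For $u\equiv1$ we have $Uf=2C\pm.002\ne0$, so $\varphi$ exists.

### 3. Dependence on the window

Compare the solutions in two nested windows. In the smaller window, their difference satisfies the same equations with zero input. It is forced by the adjacent outside values and by the terms that did not fit. By linearity we may treat the two ends separately.

For the left end, define a profile $\phi$ as follows:

- $\phi=1.6$ outside the window on the left;
- $\phi=(.16,\,.04,\,.013,\,.005,\,.0006)$ on the first $b$-block;
- $\phi=10^{-4}$ on the $a$-sites of the first fan;
- each further block and fan repeats these values, multiplied by another $10^{-4}$.

We claim that $\phi$ bounds the difference. It suffices to check that the Neumann iteration preserves this bound.

Neighbouring values of $\phi$ differ by a factor of at most 10. The errors on the first block are therefore at most $\|J\|(1.6,\,1.6,\,.16,\,.04,\,.013)$. By (B3), they shift sites 4 and 5 by at most $5.5\times10^{-5}$ and $1.8\times10^{-5}$. Equation (A2), with $|u_-|\le1.15$ and $|u_+|\le10^{-4}$, then reproduces $\phi$ on this block.

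In the first fan the errors satisfy $\sum|\rho_j|\le3.1\times10^{-5}$ and $\sum|\rho'_i|\le2.3\times10^{-5}$. Equation (B2) gives

$$\max|u|\le1.6\,(.8\times3.1+1.44\times2.3)\times10^{-5}<10^{-4}.$$

Later fans satisfy the same inequalities after rescaling. This proves the claim. If the first fan is short, (B1) also bounds the change in its $h$ by $4\times10^{-5}$.

## Appendix C: The renormalized couplings

Let $\hat X$ denote the output of Eq. (3) for the matrix $K[X]$. Define $\hat X^{(0)}$ by evaluating it in the smallest window. This window has two fans for $J$ and $W$, and three for $A$. For $Q$ it has one unprimed fan and two primed fans.

Define $\hat X^{(n)}$ as the change when this window is extended by $n$ rather than $n-1$ fans on each side. By Appendix B.3, these terms sum to $\hat X$.

We obtain $\mathcal RX$ by dividing $\hat J$ by $mC$, dividing $\hat A,\hat W$ by $Z=\hat W^{(0)}(\mathbf 1)$, and dividing $\hat Q$ by $mCZ$.

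### 1. Local part of $J$

The functional $Sf$ equals $f_b$ plus a contribution $Y=f_1+\Gamma f$ from each adjacent fan. Write $Y_s,Y_\ell$ for its trial values in a short and a long fan. Substitution gives

$$\begin{aligned}
Y_s(1,-1)&=\beta(1-\mu'),\\
Y_s(1,1)-Y_s(1,-1)&=mC-w\psi-\beta\gamma,\\
Y_\ell(0,1)&=s\,[C-i_0(C+\beta)+\xi(\beta+w/2)],\\
Y_\ell(1,1)-Y_s(1,-1)&=mC-\tfrac12w\psi-\beta\gamma+x_*F,
\end{aligned}$$

where $F=-E\zeta+(1-\zeta)(\beta(1-r)-wr/2)-w(\lambda+\zeta)/2$ has $|F|\le2.24$.

Taking $f_b=(E-g\tau)v$ for now, the trial values of the new parameters are

$$\begin{aligned}
P_{\rm new}&=\frac1m\Big[1+\frac{\beta(1-2\mu')-w-g\tau}{C}\Big]=1.156\pm.146,\\
g_{\rm new}=g'_{\rm new}&=\frac12-\frac{w\psi+\beta\gamma}{2mC}=.494\pm.009,\\
w_{\rm new}&=\frac{\tilde m}{5m}\Big[1-\frac{i_0(.6+\beta/C)-\xi(\beta+w/2)/C}{1-.4i_0}\Big]=.195\pm.015,\\
L_{\rm new}&=1-\frac{w\psi/2+\beta\gamma-x_*F}{mC}-w_{\rm new}=.795\pm.033 .
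\end{aligned}$$

By (A3) and Appendix B.2, each $Y$ has error at most $3.46\Delta+.0037$. The constant covers the shift at the $b$-block and the remainders in $f_1$ and $\Gamma$. The term containing $c$ in (A1) contributes at most $.0049$.

After division by $mC$, (B4) gives errors of at most $.008$ in $P$ and $g'$, and $.014$ in $P+L$, $g$ and $w$. The error in $L$ is therefore at most $.022$. These bounds give the stated image radii.

### 2. Local parts of $A$ and $W$

On a $b$-block, the local part of $V(\varphi,\cdot)$ is

$$b_1\frac{u_1+u_5}2+b_2\frac{u_2+u_4}2+b_3u_3,$$

with

$$b_1=\omega\Big(1-\frac\beta C\Big)=.0976\pm.0244,\qquad b_3=b_1+\frac{\beta-2q}C=.3243\pm.086,\qquad b_2=1-b_1-b_3.$$

Its norm is at most $1.23$. On (A2) it equals $B_vv-B_u(u_-+u_+)$, where

$$\begin{aligned}
B_v&=1+\tau(1-b_1+\kappa b_3)=1.372\pm.101,\\
B_u&=\tfrac12b_1(r_0+r_4)+\tfrac12b_2(r_1+r_3)+b_3r_2-cB_v=.012\pm.012 .
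\end{aligned}$$

The error in $B$ is below $.003$. It consists of at most $.0003$ from $u_\pm$, $.0008$ from the block shifts, and $.0014$ from the remainders in $V$ and $\varphi$. Including the errors in $h$, the total errors are at most $.005$ in $\hat W^{(0)}$ and $.011$ in $\hat A^{(0)}$.

The trial values are

$$\begin{aligned}
Z&=2h_s+B_v-2B_ux^-&&=2h_s+B_v+(.002\pm.003),\\
\tfrac12\hat A^{(0)}(1,1,1,1)&=h_s+h_\ell+B_v-B_u(x^-+u^-)&&=h_s+h_\ell+B_v-(.006\pm.011),\\
N&=\tfrac12h_s+\tfrac12B_u(m-x^-)&&=\tfrac12h_s+(.006\pm.008).
\end{aligned}$$

Here $u^-=m+(1-\zeta)x_*-2s(1+\eta-i_0)$ is the first value in a long fan with input $(1,-1)$. The number $N$ is the outermost coefficient of both $\hat W^{(0)}$ and $\hat A^{(0)}$. With errors included, the first two quantities have moduli at least $2.75$ and $2.12$.

The new $\omega,\sigma,\alpha$ are ratios of these three quantities. For each ratio, subtract the centre times the denominator from the numerator, and collect the terms in $h_s$ and $B_v$ before taking moduli. This gives

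$$|\omega_{\rm new}-.143|\le\frac{.060}{2.75},\qquad|\sigma_{\rm new}-.774|\le\frac{.153}{2.75},\qquad|\alpha_{\rm new}-.184|\le\frac{.089}{2.12},$$

which are within the image radii.

### 3. Local part of $Q$

In terms of $u$, the local parts obey $|U|\le6.9\max|u|$ and $|V|\le8.4\max|u|\max|u'|$. In a short fan, $|H|\le.985$.

The value $y=(1,-1)$ corresponds to the input $(1,1)$. The trial solution then equals $\tilde m$ on the two middle blocks. By (A3), its values of $U_{t_2}$ and $U_{t_4}$ differ from $2C\tilde m$ by at most $.029$. Adding (B4) and the remainders gives

$$|U_{t_{2,4}}f-2C\tilde m|\le.069,\qquad|V-2C\tilde mB'_0|\le.085 .$$

Thus $\hat Q^{(0)}((1,-1),\cdot)$ differs from $2C\tilde m\hat W^{(0)}$ by at most $.221$. After normalization,

$$\beta_{\rm new}=\frac{\tilde m}m\pm.015,\qquad q_{\rm new}=\frac{\tilde m}m\,\omega_{\rm new}\pm.015 .$$

For $q'$, take $y=(1,1)$ and $y'=(1,0,0)$. Then $|U_{t_{2,4}}f|\le4|Cs|+.094\le3.15$, while $|H'_{-1/2}|\le.493$ and $|H'_{1/2}|\le.001$. The local values entering $V$ satisfy $|u|\le.7$ and $|u'|\le.066$, which gives $|V|\le.4$. Hence

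$$|q'_{\rm new}|\le\frac{1.96\times.372}{2\times2.75}<.14 .$$

### 4. Remainders

Insert the profile $\phi$ from both ends of the window into Eq. (3). In units of $10^{-4}$,

$$\begin{aligned}
|\hat J^{(1)}|&\le2\,(2.185+.113\times6.16+1.03\times1.16+.03)<8.3,\\
|\hat A^{(1)}|,\ |\hat W^{(1)}|&\le2\,(.4+1.23\times.16+.01)<1.3,\\
|\hat Q^{(1)}|&\le2\times.985\times14.4+8.4\times2\times1.6+2\times6.9\times1.15\times.4+2<64 .
\end{aligned}$$

In the first line, the terms come from $Em_1$, the neighbours in $f_1$, $\Gamma$, and the remaining small contributions. In the last line, they come from changing the unprimed $U$'s, the unprimed argument of $V$, the primed $H$'s, and the primed argument of $V$.

Each further extension of the window gains a factor $10^{-4}$, whereas the norm charges a factor 10. Summing over $n$ and normalizing gives the four norm bounds of Proposition 2.

Every coefficient of $\mathcal RX$ is holomorphic in $X$, and the series converge uniformly in norm. Thus $\mathcal R$ is holomorphic. Since $\mathcal RX\in\mathcal D$, its $J$ is invertible and its $W(\mathbf 1)$ is nonzero. This completes the proof of Proposition 2. ∎
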